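\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cv}{\le_{\rm c}}
\newcommand{\cvd}{\le_{\rm cd}}

\title{\Large\bf A short proof of the approximation theorem\\
for supermartingale couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu^k\cvd\nu^k$ be probability measures on $\R$ that converge to $\mu$
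and $\nu$ in $W_r$. Deng, Guo and Norgilas proved that each supermartingale
coupling of $(\mu,\nu)$ is a limit, in adapted Wasserstein distance, of
supermartingale couplings of $(\mu^k,\nu^k)$. We give a short proof of this
theorem. We lower the put function of each conditional law by an explicit
formula and then apply Strassen's theorem. No irreducible decomposition,
localisation or barycentre correction is needed. The martingale theorem of
Beiglb\"ock, Jourdain, Margheriti and Pammer, on which the original proof
relies, is obtained as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Transport problems with a constraint on the conditional means arise in the
model-free pricing of options. The martingale version goes back to
\cite{BHP,GHT}, and the supermartingale version was developed by Nutz and
Stebegg \cite{NS}. For probability measures $\mu,\nu$ on $\R$ with finite first
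moments, let $\Pi(\mu,\nu)$ be the set of their couplings
$\pi=\mu(dx)\pi_x(dy)$, and write $\bar\pi_x$ for the mean of $\pi_x$. The
admissible sets in the two problems are
\begin{align*}
\Pi_M(\mu,\nu)&:=\{\pi\in\Pi(\mu,\nu):\ \bar\pi_x=x\ \ \mu\text{-a.e.}\},\\
\Pi_S(\mu,\nu)&:=\{\pi\in\Pi(\mu,\nu):\ \bar\pi_x\le x\ \ \mu\text{-a.e.}\}.
\end{align*}
Strassen \cite{Strassen} showed that the first is nonempty exactly when
$\mu\cv\nu$ (convex order), and the second exactly when $\mu\cvd\nu$
(decreasing convex order).

In weak transport \cite{GRST}, the cost attached to a point $x$ is a possibly
nonlinear function of $\pi_x$. Combining such a cost $C$ with the
supermartingale constraint gives the \emph{weak supermartingale optimal
transport} (WSOT) problem of \cite{DGN},
\[
V_S^C(\mu,\nu):=\inf_{\pi\in\Pi_S(\mu,\nu)}\int C(x,\pi_x)\,\mu(dx).
\]

\subsection{Main contribution}

Suppose that $(\mu^k,\nu^k)\to(\mu,\nu)$. The hard part of proving
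$V_S^C(\mu^k,\nu^k)\to V_S^C(\mu,\nu)$ is the upper bound. It requires
approximating a given $\pi\in\Pi_S(\mu,\nu)$, together with its conditional
laws, by elements of $\Pi_S(\mu^k,\nu^k)$.

For martingales on the line, continuity of the classical value was proved by
Backhoff-Veraguas and Pammer \cite{BP} and by Wiesel \cite{Wiesel}, after
partial results in \cite{Juillet,GO}. Beiglb\"ock, Jourdain, Margheriti and
Pammer \cite{BJMP1} then proved the approximation theorem in adapted
Wasserstein distance; see \cite{BJMP2,JP} for applications and an extension.
Approximation fails in dimension two and higher \cite{BrJ}, although Mattesini
and Wiesel \cite{MW} have recently recovered it in $W_1$ under density and
non-degeneracy assumptions.

For supermartingales, the approximation theorem is the main result of Deng, Guo
and Norgilas \cite[Theorem~2.1]{DGN}. Their proof, the only one we know of,
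applies the theorem of \cite{BJMP1} to the martingale components of
$(\mu,\nu)$ and adapts its proof to the remaining component.

\begin{itemize}
\item We give a direct proof of this result (Theorem~\ref{thm:approx}), for all
$r\ge1$ and under the same hypotheses. It rests on one formula,
\eqref{eq:q}, and apart from textbook facts it uses only Strassen's theorem.
\item No result of \cite{BJMP1} or \cite{DGN} enters the argument, so it also
gives a short proof of the martingale theorem (Corollary~\ref{cor:mart}).
\end{itemize}
For completeness we recall how the stability of WSOT follows. That deduction
is standard. The monotonicity principle of \cite{DGN} is not revisited here.

\paragraph{Organization of the paper.}
Notation is set in Section~\ref{sec:prel} and the results are stated in
Section~\ref{sec:main}. Section~\ref{sec:proof} contains the whole proof of the
approximation theorem. Appendix~\ref{sec:app} derives stability from it.

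\subsection{Preliminaries}\label{sec:prel}

\paragraph{Measures and Wasserstein distance.}
For $r\in[1,\infty)$, $\Pc_r$ is the set of probability measures on $\R$ with
finite $r$-th moment. The mean, distribution function and quantile function of
$\eta\in\Pc_1$ are $\bar\eta$, $F_\eta$ and $F_\eta^{-1}$. We have
\[
W_r(\eta,\chi)^r=\int_0^1|F_\eta^{-1}(u)-F_\chi^{-1}(u)|^r\,du ,
\]
and convergence in $W_r$ amounts to weak convergence together with convergence
of the $r$-th absolute moments.

\paragraph{Adapted Wasserstein distance.}
If $\pi$ and $\pi'$ are couplings of measures in $\Pc_r$, with first marginals
$\mu$ and $\mu'$, then
\[
\AW_r(\pi,\pi')^r:=\inf_{\gamma\in\Pi(\mu,\mu')}
\int\big(|x-x'|^r+W_r(\pi_x,\pi'_{x'})^r\big)\,\gamma(dx,dx').
\]

\paragraph{Put functions.}
The put function of $\eta\in\Pc_1$ is $P_\eta(t):=\int(t-y)^+\eta(dy)$. We use
three elementary properties; see for instance \cite{CW,HR}.
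\begin{itemize}
\item[(P1)] $P_\eta$ is convex and $1$-Lipschitz, with right derivative
$F_\eta$, and
\[
\lim_{t\to-\infty}P_\eta(t)=0,\qquad
\lim_{t\to+\infty}\big(P_\eta(t)-t\big)=-\bar\eta .
\]
Conversely, if $P:\R\to\R$ is convex, tends to $0$ at $-\infty$, and $P(t)-t$
has a finite limit at $+\infty$, then $P=P_\eta$ for a unique $\eta\in\Pc_1$.
\item[(P2)] $\sup_\R|P_\eta-P_\chi|\le W_1(\eta,\chi)\le W_r(\eta,\chi)$.
\item[(P3)] $\bar\eta\le x$ if and only if $P_\eta\ge P_{\delta_x}$ on $\R$.
\end{itemize}

\paragraph{Stochastic orders.}
For $\eta,\chi\in\Pc_1$, the relation $\eta\cv\chi$ (resp.\ $\eta\cvd\chi$)
means that $\int f\,d\eta\le\int f\,d\chi$ whenever $f$ is convex (resp.\
convex and nonincreasing).

\begin{theorem}[Strassen \cite{Strassen}; see also {\cite[Section~2]{NS}}]
\label{thm:strassen}
For $\eta,\chi\in\Pc_1$,
\[
\eta\cvd\chi\iff P_\eta\le P_\chi\text{ on }\R\iff\Pi_S(\eta,\chi)\ne\emptyset .
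\]
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Approximation in adapted Wasserstein topology}

From now on $r\in[1,\infty)$, and $\mu^k,\nu^k,\mu,\nu\in\Pc_r$ satisfy
\begin{equation}\label{eq:standing}
\mu^k\cvd\nu^k\ \text{ for all }k\ge1,\qquad
W_r(\mu^k,\mu)+W_r(\nu^k,\nu)\longrightarrow0 .
\end{equation}

\begin{theorem}[Approximation of supermartingale couplings]\label{thm:approx}
Assume \eqref{eq:standing} and let $\pi\in\Pi_S(\mu,\nu)$. Then there are
$\pi^k\in\Pi_S(\mu^k,\nu^k)$ with $\AW_r(\pi^k,\pi)\to0$.
\end{theorem}

The martingale theorem \cite[Theorem~2.6]{BJMP1} is a special case.

\begin{corollary}\label{cor:mart}
If in addition $\mu^k\cv\nu^k$ for all $k$, then each $\pi\in\Pi_M(\mu,\nu)$ is
an $\AW_r$-limit of couplings $\pi^k\in\Pi_M(\mu^k,\nu^k)$.
\end{corollary}

\begin{proof}
The means of $\mu^k$ and $\nu^k$ agree, so
$\Pi_S(\mu^k,\nu^k)=\Pi_M(\mu^k,\nu^k)$.
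\end{proof}

\begin{remark}[Context and novelty]
The proofs in \cite{BJMP1,DGN} split the marginals along the irreducible
decomposition. On a component they truncate and contract the kernels, and then
approximate the result by ordinary couplings, which lose the constraint on the
conditional means. Restoring it takes a localisation, a correction of the
barycentres and a comparison of the leftover marginals. In our construction the
constraint is never lost, and none of these steps is needed.

Several ideas come from earlier work. From \cite{BJMP1}, as adapted in
\cite{DGN}, we keep the plan of moving $\pi$ towards the diagonal, using a
small mixture to gain room where $P_\nu-P_\mu$ is bounded below, and reaching
$\nu^k$ by a last (super)martingale step. Maxima of potential functions are a
classical tool \cite{CW}, and the operation $P_\eta\vee(P_\chi-s)$ is applied
to the marginals in \cite[Lemma~3.3]{DGN}. Lemma~\ref{lem:h} is a version of
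the fact that zeros of $P_\nu-P_\mu$ act as barriers \cite{BJ,NS}. What is new
is to apply this operation to each conditional law, with the amount $s$ chosen
as in \eqref{eq:h} and \eqref{eq:S}. This treats all components at once and
also accounts for the change of the first marginal.
\end{remark}

\subsection{Stability of the WSOT}

Theorem~\ref{thm:approx} implies the stability theorem
\cite[Theorem~2.3]{DGN}, by the argument of \cite{BJMP2}. The details are in
Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:stability}
Assume \eqref{eq:standing}, with $\mu^k,\mu$ concentrated on $\Xc$ and
$\nu^k,\nu$ on $\Yc$, where $\Xc,\Yc$ are Polish subspaces of $\R$. Let
$C:\Xc\times\Pc_r(\Yc)\to\R$ be Borel, with $C(x,\cdot)$ convex and continuous
for each $x$. Suppose that $|C|\le K\Phi$ for a constant $K$, where
$\Phi(x,m):=1+|x|^r+\int|y|^r\,m(dy)$, and that
\begin{center}
{\rm(A)} $C$ is jointly continuous,\quad or\quad
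{\rm(B)} $\mu^k(B)\to\mu(B)$ for all Borel sets $B$.
\end{center}
Then $V_S^C(\mu^k,\nu^k)\to V_S^C(\mu,\nu)$. If $\pi^{*,k}$ attains
$V_S^C(\mu^k,\nu^k)$, then all weak accumulation points of $(\pi^{*,k})_k$
attain $V_S^C(\mu,\nu)$. When the limit problem has a unique minimiser,
$\pi^{*,k}$ converges to it in $W_r$, and in $\AW_r$ if each $C(x,\cdot)$ is
strictly convex.
\end{theorem}

\section{Proof of Theorem~\ref{thm:approx}}\label{sec:proof}

Fix $\pi\in\Pi_S(\mu,\nu)$. After replacing $\pi_x$ by $\delta_x$ on a
$\mu$-null set, we have $\pi_x\in\Pc_r$ and $\bar\pi_x\le x$ for every $x$. Let
$U$ be uniformly distributed on $(0,1)$ and put
\[
X:=F_\mu^{-1}(U),\qquad X^k:=F_{\mu^k}^{-1}(U),\qquad\text{so that}\qquad
\E|X^k-X|^r=W_r(\mu^k,\mu)^r\longrightarrow0 .
\]
We work with the \emph{gaps}
\[
g_x:=P_{\pi_x}-P_{\delta_x},\qquad D:=P_\nu-P_\mu,\qquad
D^k:=P_{\nu^k}-P_{\mu^k}.
\]
They are nonnegative by (P3) and Theorem~\ref{thm:strassen}, and Fubini's
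theorem gives
\begin{equation}\label{eq:D}
D(t)=\int g_x(t)\,\mu(dx),\qquad t\in\R .
\end{equation}
By (P2), $D^k\to D$ uniformly. For finitely many $k$ any element of the
nonempty set $\Pi_S(\mu^k,\nu^k)$ will do. We may therefore assume that there
are numbers $\eps_k\in(0,1)$ with
\begin{equation}\label{eq:eps}
\eps_k\longrightarrow0\qquad\text{and}\qquad D^k\ge D-\eps_k^2\ \text{ on }\R .
\end{equation}

The idea is to shrink the kernels until their average gap is at most $D^k$. On
the set $\{D\le\eps_k\}$ we remove the gap entirely, and
Section~\ref{sec:gaps} shows that this costs little. Off this set it is enough
to multiply the gap by $1-\eps_k$. Section~\ref{sec:shrink} does both in one
formula. Strassen's theorem then supplies the correct second marginal
(Section~\ref{sec:second}), and it remains to check convergence
(Section~\ref{sec:conv}). The following objects will be used.
\begin{center}
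\begin{tabular}{ll}
\toprule
symbol & meaning\\
\midrule
$h_\eps(x)$ & supremum of $g_x$ on $\{D\le\eps\}$\\
$S^k$ & amount by which $P_{\pi_X}$ is lowered\\
$q^k$ & shrunken version of $\pi_X$, with mean at most $X^k$\\
$\lambda^k$ & average of $q^k$, with $\lambda^k\cvd\nu^k$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The gaps of the conditional laws}\label{sec:gaps}

For $\eps>0$ define
\begin{equation}\label{eq:h}
h_\eps(x):=\sup\{g_x(t):\ t\in\R,\ D(t)\le\eps\}.
\end{equation}
The set $\{D\le\eps\}$ is nonempty because $D$ tends to $0$ at $-\infty$. The
supremum can be restricted to a countable dense subset of it, so $h_\eps$ is
Borel. By (P2), $0\le h_\eps(x)\le\int|y-x|\,\pi_x(dy)$, and this bound is
$\mu$-integrable.

\begin{lemma}\label{lem:h}
$\int h_\eps\,d\mu\to0$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
By (P1), $g_x$ and $D$ extend continuously to the compact space
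$\overline\R:=[-\infty,+\infty]$, with
\[
g_x(-\infty)=D(-\infty)=0,\qquad g_x(+\infty)=x-\bar\pi_x,\qquad
D(+\infty)=\bar\mu-\bar\nu .
\]
In particular \eqref{eq:D} holds on $\overline\R$. Let
$N:=\{t\in\overline\R:D(t)=0\}$. For each $t\in N$, \eqref{eq:D} forces
$g_x(t)=0$ for $\mu$-a.e.\ $x$. Applying this to a countable dense subset of
$N$, we find that $g_x$ vanishes on all of $N$ for $\mu$-a.e.\ $x$.

Fix such an $x$ and let $c>0$. The set $\{t\in\overline\R:g_x(t)\ge c\}$ is
compact and disjoint from $N$, so $D>\eps_0$ on it for some $\eps_0>0$. Hence
$h_\eps(x)\le c$ for all $\eps\le\eps_0$. Thus $h_\eps\to0$ $\mu$-a.e., and
dominated convergence applies.
\end{proof}

\subsection{Shrinking the kernels}\label{sec:shrink}

Set
\begin{equation}\label{eq:S}
S^k:=|X^k-X|+h_{\eps_k}(X),
\end{equation}
so that $\E[S^k]\to0$ by Lemma~\ref{lem:h}. Define a random probability measure
$q^k$ through its put function:
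\begin{equation}\label{eq:q}
\boxed{\;P_{q^k}:=\eps_k\,P_{\delta_{X^k}}
+(1-\eps_k)\max\big\{P_{\delta_{X^k}},\ P_{\pi_X}-S^k\big\}.\;}
\end{equation}
The right-hand side is convex and tends to $0$ at $-\infty$, since $S^k\ge0$.
After subtracting $t$, it has a finite limit as $t\to+\infty$. So (P1) shows
that $q^k\in\Pc_1$ is well defined. It depends measurably on $U$, because its
distribution function is the right derivative of \eqref{eq:q}. Let
$\lambda^k(B):=\E[q^k(B)]$ be its average.

\begin{proposition}\label{prop:q}
For every $k$:
\begin{itemize}
\item[\rm(i)] $\bar q^k\le X^k$;
\item[\rm(ii)] $P_{q^k}\ge(1-\eps_k)P_{\pi_X}-S^k$;
\item[\rm(iii)] $\lambda^k\in\Pc_1$ and $\lambda^k\cvd\nu^k$.
\end{itemize}
\end{proposition}

\begin{proof}
Bounding the maximum in \eqref{eq:q} below by its first entry gives
$P_{q^k}\ge P_{\delta_{X^k}}$, which is (i) by (P3). Using its second entry
gives (ii).

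For (iii), note that $P_{\delta_X}-P_{\delta_{X^k}}\le|X^k-X|$. Therefore
\[
P_{q^k}-P_{\delta_{X^k}}
=(1-\eps_k)\big(P_{\pi_X}-P_{\delta_{X^k}}-S^k\big)^+
\le(1-\eps_k)\big(g_X-h_{\eps_k}(X)\big)^+ .
\]
Evaluate this at $t\in\R$. If $D(t)\le\eps_k$, the right-hand side is zero by
\eqref{eq:h}, while $D^k(t)\ge0$. If $D(t)>\eps_k$, then by \eqref{eq:D} and
\eqref{eq:eps} its expectation is at most
\[
(1-\eps_k)D(t)\le D(t)-\eps_k^2\le D^k(t).
\]
In both cases $\E[P_{q^k}(t)]-P_{\mu^k}(t)\le D^k(t)$, that is,
$\E[P_{q^k}(t)]\le P_{\nu^k}(t)$. Since
$\int|y|\,q^k(dy)=2P_{q^k}(0)+\bar q^k\le2P_{q^k}(0)+X^k$, it follows that
$\lambda^k\in\Pc_1$. Finally $P_{\lambda^k}=\E[P_{q^k}]\le P_{\nu^k}$, which
means $\lambda^k\cvd\nu^k$.
\end{proof}

\subsection{Reaching the second marginal}\label{sec:second}

Theorem~\ref{thm:strassen} provides $M^k\in\Pi_S(\lambda^k,\nu^k)$. On an
enlarged probability space, let $Z^k$ have conditional law $q^k$ given $U$, and
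let $Y^k$ have conditional law $M^k_{Z^k}$ given $(U,Z^k)$. Then
$Z^k\sim\lambda^k$, $Y^k\sim\nu^k$ and $\E[Y^k\mid U,Z^k]\le Z^k$. Define
\[
\pi^k:=\operatorname{Law}(X^k,Y^k).
\]
By Proposition~\ref{prop:q}(i), $\E[Y^k\mid U]\le\bar q^k\le X^k$. As $X^k$ is
a function of $U$, we get $\E[Y^k\mid X^k]\le X^k$. Hence
$\pi^k\in\Pi_S(\mu^k,\nu^k)$.

\subsection{Convergence of the conditional laws}\label{sec:conv}

\begin{lemma}\label{lem:L1}
Let $p^k:=\pi^k_{X^k}$ and $p:=\pi_X$. For each $t\in\R$, $P_{p^k}(t)\to
P_p(t)$ in $L^1$.
\end{lemma}

\begin{proof}
Put $f(x):=P_{\pi_x}(t)$ and $A^k:=\E[(t-Y^k)^+\mid U]$, so that
\[
P_p(t)=f(X),\quad P_{p^k}(t)=\E[A^k\mid X^k],\quad
\E[f(X)]=P_\nu(t),\quad\E[A^k]=P_{\nu^k}(t).
\]
The function $y\mapsto(t-y)^+$ is convex and nonincreasing. Jensen's inequality
and Proposition~\ref{prop:q}(ii) thus give
\[
A^k\ge\E[(t-Z^k)^+\mid U]=P_{q^k}(t)\ge(1-\eps_k)f(X)-S^k .
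\]
So $(f(X)-A^k)^+\le\eps_kf(X)+S^k$, and the identity $|a|=2a^+-a$ yields
\[
\|f(X)-A^k\|_1\le2\eps_kP_\nu(t)+2\,\E[S^k]+P_{\nu^k}(t)-P_\nu(t)
\longrightarrow0 .
\]
Now let $\varphi$ be bounded and Lipschitz. Conditioning on $X^k$ is a
contraction of $L^1$ that fixes $\varphi(X^k)$, so
\begin{align*}
\big\|\E[A^k\mid X^k]-f(X)\big\|_1
&\le\|A^k-\varphi(X^k)\|_1+\|\varphi(X^k)-f(X)\|_1\\
&\longrightarrow2\,\|\varphi-f\|_{L^1(\mu)} .
\end{align*}
The limit can be made arbitrarily small, since such functions $\varphi$ are
dense in $L^1(\mu)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:approx}]
It suffices to show that every subsequence has a further subsequence along
which $\AW_r(\pi^k,\pi)\to0$. By Lemma~\ref{lem:L1} we can choose the latter so
that, almost surely, $P_{p^k}(t)\to P_p(t)$ for all rational $t$, and hence for
all $t$ by the Lipschitz property. When convex functions converge pointwise,
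their right derivatives converge wherever the limit is differentiable. By (P1)
this means that $p^k\to p$ weakly, almost surely.

Let $U'$ be uniform on $(0,1)$ and independent of $U$, and set
$\xi^k:=F_{p^k}^{-1}(U')$ and $\xi:=F_p^{-1}(U')$. Weak convergence implies
almost everywhere convergence of quantile functions, so $\xi^k\to\xi$ almost
surely. Moreover $\xi^k\sim\nu^k$ and $\xi\sim\nu$, so
$\E|\xi^k|^r\to\E|\xi|^r$. The Riesz--Scheff\'e lemma gives
$\E|\xi^k-\xi|^r\to0$. Taking $\gamma=\operatorname{Law}(X^k,X)$ in the
definition of $\AW_r$, we conclude that
\[
\AW_r(\pi^k,\pi)^r\le\E|X^k-X|^r+\E\big[W_r(p^k,p)^r\big]
=\E|X^k-X|^r+\E|\xi^k-\xi|^r\longrightarrow0 .\qedhere
\]
\end{proof}

\appendix
\section{Appendix: proof of Theorem~\ref{thm:stability}}\label{sec:app}

This appendix follows the scheme of \cite{BJMP2} and is not used in
Section~\ref{sec:proof}. Let $J(\pi):=\mu(dx)\delta_{\pi_x}(dm)$, a probability
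measure on $\R\times\Pc_r$, so that $\AW_r(\pi,\pi')=W_r(J(\pi),J(\pi'))$. For
$Q\in\Pc_r(\R\times\Pc_r)$ let $\hat I(Q)(dx,dy):=\int_m m(dy)\,Q(dx,dm)$. We
need three known facts.
\begin{itemize}
\item[(a)] The map $\hat I$ is $W_r$-continuous. If the marginals of a sequence
of couplings $\pi^k$ converge in $W_r$, then $(J(\pi^k))_k$ is relatively
compact in $W_r$ \cite[Section~2]{BBP}.
\item[(b)] (Scorza Dragoni; see \cite{Kucia}.) If $C$ is Borel and continuous
in its second argument, then for each $\delta>0$ there is a closed set
$B\subset\Xc$ with $\mu(\Xc\setminus B)<\delta$ such that $C$ is continuous on
$B\times\Pc_r(\Yc)$.
\item[(c)] (Jensen.) For $\rho\in\Pc_r(\Pc_r(\Yc))$ we have
$C\big(x,\int m\,\rho(dm)\big)\le\int C(x,m)\,\rho(dm)$. If $C(x,\cdot)$ is
strictly convex, equality holds only when $\rho$ is a Dirac mass.
\end{itemize}
The inequality in (c) follows by applying convexity to averages of independent
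samples from $\rho$ and using the law of large numbers. For the equality case,
write a non-Dirac $\rho$ as a mixture of two laws with different barycentres.

\paragraph{Convergence of costs.}
Let $Q^k\to Q$ in $W_r$, where $Q^k$ and $Q$ are concentrated on
$\Xc\times\Pc_r(\Yc)$ and have first marginals $\mu^k$ and $\mu$. We claim that
\begin{equation}\label{eq:cost}
\int C\,dQ^k\longrightarrow\int C\,dQ .
\end{equation}
Since $\Phi$ is uniformly integrable under $(Q^k)_k$, we may truncate $C$ and
assume $|C|\le n$. Under (A), the claim is then weak convergence. Under (B),
take $B$ from (b), and use Tietze's theorem to find a continuous $C'$ with
$|C'|\le n$ that equals $C$ on $B\times\Pc_r(\Yc)$. Because
$\mu^k(B)\to\mu(B)$, replacing $C$ by $C'$ changes each side of \eqref{eq:cost}
by at most $2n\delta$ for large $k$. Letting $\delta\downarrow0$ proves the
claim.

\paragraph{Values and minimisers.}
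Write $V_k:=V_S^C(\mu^k,\nu^k)$ and $V:=V_S^C(\mu,\nu)$. Both are finite by the
growth bound and Theorem~\ref{thm:strassen}. Theorem~\ref{thm:approx} and
\eqref{eq:cost} give $\limsup_kV_k\le V$.

Now let $\pi^k\in\Pi_S(\mu^k,\nu^k)$ have cost at most $V_k+1/k$; for instance
$\pi^k=\pi^{*,k}$. By (a), every subsequence has a further subsequence along
which $J(\pi^k)\to Q$ and $\pi^k\to\hat\pi:=\hat I(Q)\in\Pi(\mu,\nu)$ in $W_r$.
The marginals of $\hat\pi$ show that $Q$ is concentrated on
$\Xc\times\Pc_r(\Yc)$. It is also concentrated on the closed set
$\{(x,m):\bar m\le x\}$, so $\hat\pi\in\Pi_S(\mu,\nu)$. Along this subsequence,
(c) and \eqref{eq:cost} give
\[
V\le\int C(x,\hat\pi_x)\,\mu(dx)\le\int C\,dQ=\lim_kV_k\le V .
\]
Equality therefore holds throughout. Hence $V_k\to V$ and $\hat\pi$ is a
minimiser, which yields the assertions on accumulation points and on
convergence in $W_r$. Under strict convexity, the equality case of (c) forces
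$Q=J(\hat\pi)$, so the convergence holds in $\AW_r$.\qed

\end{document}
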